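\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\uq{U_q(su(2))}
\def\half{\tfrac12}
\def\e{\varepsilon}
\def\cA{{\cal A}}\def\cF{{\cal F}}\def\cS{{\cal S}}\def\cH{{\cal H}}
\def\cO{{\cal O}}\def\cQ{{\cal Q}}\def\cE{{\cal E}}\def\cJ{{\cal J}}
\def\qn#1{\langle #1\rangle}
\def\Tr{{\rm Tr}}

\title{A spectral triple on the $q$-deformed Fuzzy sphere\\ and Its continuum limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-deformed fuzzy sphere $S^2_{qF}(N)$ is a full matrix algebra with $\uq$ symmetry. For $0<q\le1$ we construct a real spectral triple on it, whose invariant Dirac operator has the eigenvalues found by Harikumar, Queiroz and Teotonio-Sobrinho. We prove that its geometry converges to the D\c{a}browski--Sitarz geometry of the Podle\'s sphere. The Gromov--Hausdorff propinquity between the two is at most $6(q^N/[N+1])^{1/2}$, and this order in $N$ is optimal for every $q$, including $q=1$. The Dirac operators and the action of the algebra on spinors converge at the same rate. We also obtain a rate for the simultaneous limit $N\to\infty$, $q\to1$ to the round sphere.
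\end{abstract}

\section{Introduction}

A Dirac operator plays two roles on a fuzzy space. Its spectrum gives the modes of a regularised spinor field, and its commutators with the matrix algebra give the metric. A regularisation should recover both when the cut-off is removed, with an error that can be estimated.

On the fuzzy sphere $S_F^2$ the Dirac operator was found in \cite{gp} and extended to monopole sectors in \cite{gkp}. It was written in terms of two projections, in Ginsparg--Wilson form, in \cite{bi}, and its metric was studied in \cite{dlv}. Rieffel proved that $S_F^2$ converges to $S^2$ in the quantum Gromov--Hausdorff distance \cite{r1,r2}. He later obtained convergence for metrics coming from Dirac operators \cite{r3}, in the stronger sense of Latr\'emoli\`ere's propinquity \cite{lat}, which also controls the product of the algebra.

Less is known for the $q$-deformed fuzzy sphere $S^2_{qF}$ \cite{gms}. Harikumar, Queiroz and Teotonio-Sobrinho \cite{hqt} constructed an invariant Dirac operator on it, found its spectrum and zero modes, and checked that the eigenvalues have the expected limits. Its index was computed in \cite{hqt2}. The two chiral spaces of \cite{hqt} are left modules over matrix algebras of different sizes, so that construction does not supply a commutator $[D,a]$. Deformed Ginsparg--Wilson operators on related spaces are considered in \cite{lot}.

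On the continuum side, the standard Podle\'s sphere $S_q^2$ has the Dirac operator of D\c{a}browski and Sitarz \cite{ds}, which makes it a compact quantum metric space \cite{ak}. The results closest to ours are those of Aguilar, Kaad and Kyed \cite{akk}, recently extended to quantum projective spaces in \cite{kk}. They prove that $S_q^2\to S^2$ and that $S_q^2$ is a limit of finite dimensional spaces. These spaces are operator systems inside $C(S_q^2)$ and carry the restricted metric of the limit. The distance used is Rieffel's, which ignores products. Full matrix algebras are known to approach $S_q^2$ at the level of $C^*$-algebras \cite{vv,hn,bgn}. We know of no earlier result for $q<1$ in which they converge with the metric of a Dirac operator of their own.

Here we prove such a result along each of the routes proposed in \cite{hqt},
\[
S^2_{qF}\to S_q^2\to S^2,\qquad S^2_{qF}\to S_F^2\to S^2,\qquad S^2_{qF}\to S^2 .
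\]
Let $0<q\le1$ and $N\ge1$, and put
\be
[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad
\e_N=\sqrt{\frac{q^N}{[N+1]}}\le\min\Big\{q^N,\frac1{\sqrt{N+1}}\Big\},
\ee
with $[n]=n$ at $q=1$. The parameter called $q$ in \cite{hqt} is our $q^2$. We write $\Lambda$ for the propinquity. Our results are the following.
\begin{enumerate}
\item[(i)] In every monopole sector, the operator of \cite{hqt} with one top multiplet removed is equivalent to an operator on a module over the matrix algebra. In the neutral sector this gives a real spectral triple $(\cA_N,\cH_N,D_N)$ with $\cA_N=M_{N+1}(\mathbb C)$.
\item[(ii)] For the metric defined by $D_N$,
\be
c_q\,\e_N\le\Lambda\big(S^2_{qF}(N),S_q^2\big)\le6\,\e_N ,
\label{main}
\ee
where $c_q=\frac14\sqrt{1-q^2}$ for $q<1$ and $c_1=\frac19$.
\item[(iii)] An explicit map intertwines $D_N$ exactly with the D\c{a}browski--Sitarz operator. It is unitary and intertwines the algebras up to errors of order $\e_N$, in the sense of Eqns.~(\ref{quasi}) and (\ref{module}).
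\item[(iv)] There are absolute constants $C$ and $q_0<1$ such that, for all $N$ and $q_0\le q\le1$,
\be
\Lambda(S_q^2,S^2)\le C(1-q)^{1/3},\qquad
\Lambda\big(S^2_{qF}(N),S^2\big)\le 6\,\e_N+C(1-q)^{1/3}.
\label{joint}
\ee
\end{enumerate}
The first bound in Eqn.~(\ref{joint}) strengthens the main theorem of \cite{akk} to the propinquity and gives it a rate.

Section 2 fixes the representation theory, and section 3 recalls the geometry of $S_q^2$. The spectral triple is constructed in section 4. Section 5 contains the estimates, from which the limits are derived in section 6. We conclude in section 7.

\section{$\uq$, $q$-oscillators and Fock spaces}

We collect here the standard facts that we use \cite{ks,kl}. Put
\[
\qn n=1+q^2+\dots+q^{2n-2}=q^{n-1}[n],\qquad d_n=[n+1],\qquad \gamma_n=\frac1{d_{n-1}d_n}.
\]
Since $\gamma_n=q^n/[n]-q^{n+1}/[n+1]$, we have for $n\ge1$
\be
\sum_{l\ge n}\gamma_l=\frac{q^n}{[n]}=q^nd_n\gamma_n .
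\label{sum}
\ee
We also note that
\be
\frac{d_{n-1}}{d_n}=q\frac{\qn n}{\qn{n+1}},\qquad d_{n-1}d_{n+1}=d_n^2-1,\qquad
\e_N^2=\frac{q^{2N}}{\qn{N+1}},\qquad \frac1{d_N}=\frac{\e_N}{\sqrt{\qn{N+1}}}.
\label{num}
\ee

The co-product of $\uq$ is $\Delta J_\pm=J_\pm\otimes q^{J_3}+q^{-J_3}\otimes J_\pm$, $\Delta J_3=J_3\otimes1+1\otimes J_3$. Let $V$ be the spin $\half$ representation, with orthonormal basis $e_0,e_1$ of weights $\half,-\half$. The invariant vector $t\in V\otimes V$ satisfies
\be
t=q^{1/2}e_0\otimes e_1-q^{-1/2}e_1\otimes e_0,\qquad
(t^*\otimes1)(1\otimes t)=(1\otimes t^*)(t\otimes1)=-1 .
\label{zig}
\ee
The Fock space $\cF_n\subset V^{\otimes n}$ is the common kernel of $t^*$ on all pairs of adjacent factors. It has spin $n/2$. We write $p_n$ for the projection onto it and put $\cF_{-1}=0$.

An orthonormal basis $|n_0,n_1\rangle$, $n_0+n_1=n$, is obtained by normalising $\sum_wq^{{\rm inv}(w)}e_w$. The sum runs over words with $n_0$ zeros and $n_1$ ones, and ${\rm inv}(w)$ counts the pairs in which a one precedes a zero. Its squared norm is $\qn n!/\qn{n_0}!\qn{n_1}!$. Hence the normalised $q$-creation operators $S_i\xi=p_{n+1}(e_i\otimes\xi)$ and $R_i\xi=p_{n+1}(\xi\otimes e_i)$ raise $n_i$ by one, with coefficients
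\be
S_0:\ s_0,\quad S_1:\ q^{n_0}s_1,\quad R_0:\ q^{n_1}s_0,\quad R_1:\ s_1,\qquad
s_i=\sqrt{\qn{n_i+1}/\qn{n+1}} .
\label{osc}
\ee

Let $T_+:\cF_{n+1}\to\cF_n\otimes V$ be the inclusion, and let
\[
T_-=\sqrt{d_{n-1}/d_n}\,(p_n\otimes1)(1\otimes t):\ \cF_{n-1}\to\cF_n\otimes V .
\]
Wenzl's recursion for $p_n$ says that these intertwiners are isometries with $T_+T_+^*+T_-T_-^*=1$. On $\cF_n$ we have
\be
(T_\nu^*\otimes1)(1\otimes t)=\nu\sqrt{d_{n+\nu}/d_n}\;T_{-\nu},\qquad\nu=\pm1 .
\label{bend}
\ee
For $\nu=+1$ this is the definition of $T_-$, and for $\nu=-1$ it follows from Eqn.~(\ref{zig}).

The $q$-trace is $\Tr_q(a)=\Tr(q^{2J_3}a)$. We write $|x|^2=x^*x$ and $\|x\|_q^2=\Tr_q|x|^2$. The symbol $\|x\|$ denotes the operator norm.

\section{Dirac operator on the Podle\'s sphere}

In this section we recall the limiting geometry, in the conventions of \cite{akk}, and the distance in which it will be approached.

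$C(SU_q(2))$ is the universal unital $C^*$-algebra with the relations
\be
\beta\alpha=q\alpha\beta,\quad\beta^*\alpha=q\alpha\beta^*,\quad\beta\beta^*=\beta^*\beta,\quad
\alpha^*\alpha+q^2\beta^*\beta=1=\alpha\alpha^*+\beta\beta^* .
\label{suq}
\ee
The fundamental unitary $u$ has columns $z=(\alpha^*,\beta^*)$ and $w=(-q\beta,\alpha)$. Give $\alpha,\beta$ degree $1$ and their adjoints degree $-1$, and let $\cO_l$ be the polynomials of degree $l$. Then $C(S_q^2)$ is the closure of $\cO_0$. The maps $\partial_\pm:\cO_l\to\cO_{l\pm2}$ are determined by $\partial_+z_i=w_i$, $\partial_+w_i=0$ and
\be
\partial_+(gg')=q^{l'/2}(\partial_+g)g'+q^{-l/2}g\,\partial_+g',\qquad
\partial_-g=-q^{-1}(\partial_+g^*)^*
\label{leib}
\ee
for $g\in\cO_l$, $g'\in\cO_{l'}$.

The spinor space $\cH_\infty$ is the completion of $\cO_1\oplus\cO_{-1}$ in the norm $\|g\|_2^2=h(g^*g)$, where $h$ is the Haar state. The Dirac operator \cite{ds} is $D_\infty(g_+,g_-)=(\partial_+g_-,\partial_-g_+)$. Its eigenvalues are $\pm[n]$, $n\ge1$, each of multiplicity $2n$. For $f\in\cO_0$,
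\be
L(f):=\|[D_\infty,f]\|=q^{-1/2}\max\{\|\partial_+f\|,\|\partial_+f^*\|\}.
\label{L}
\ee
We extend $L$ to $C(S_q^2)$ by taking the norm closure of its unit ball. At $q=1$ it gives the Lipschitz constant of a real function on the unit sphere.

A densely defined seminorm $L$ on the self-adjoint part of a unital $C^*$-algebra is a \emph{Lip-norm} if it vanishes exactly on scalars and the metric $\sup\{|\varphi(a)-\varphi'(a)|:L(a)\le1\}$ gives the weak$^*$ topology on states. We require also that it be lower semicontinuous and \emph{Leibniz}. The latter means that its values on $(ab+ba)/2$ and $(ab-ba)/2i$ are at most $\|a\|L(b)+\|b\|L(a)$. The seminorm in Eqn.~(\ref{L}) is of this kind \cite{ak}.

A \emph{tunnel} between two such algebras is a third one, $(\cE,L_\cE)$, with $*$-epimorphisms onto both for which the two Lip-norms are the quotients of $L_\cE$. Its \emph{extent} is the least $\chi$ such that every state of $\cE$ is within $\chi$ of a state of each of the two algebras. The propinquity $\Lambda$ is the infimum of the extents. It is a metric up to $*$-isomorphisms preserving the Lip-norms \cite{lat}.

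We build tunnels using \cite[Theorem 5.2]{r1}. Let $n(a,b)$ be a norm continuous seminorm on $A\oplus B$ with $n(1,1)=0\ne n(1,0)$. Suppose that for each $a$ there is $b$ with $\max\{L_B(b),n(a,b)\}\le L_A(a)$, and conversely. Then $\max\{L_A,L_B,n\}$ is a Lip-norm with quotients $L_A$ and $L_B$. It defines a tunnel when $n$ is Leibniz. States of $A\oplus B$ are convex combinations of states of $A$ and $B$, so the extent is at most the Hausdorff distance between these two state spaces.

\section{Dirac operator on the $q$-deformed fuzzy sphere}

We first obtain the operators $K_\pm$ of \cite{gkp,hqt} as the off-diagonal blocks of a $2\times2$ matrix whose diagonal blocks change the cut-off. We then use them to diagonalise an operator built from two projections.

\subsection{Bi-modules and $K_\pm$}

Let $\cS_{mn}={\rm Hom}(\cF_n,\cF_m)$ and $\cA_n=\cS_{nn}$. Under the adjoint action, $\cS_{mn}$ contains each spin $j=|m-n|/2,\dots,(m+n)/2$ once. For $x\in\cS_{mn}$ define
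\be
B_{\mu\nu}x=T_\mu^*(x\otimes1)T_\nu\in\cS_{m+\mu,n+\nu},\qquad
\begin{pmatrix}U&X\\Y&W\end{pmatrix}=\begin{pmatrix}B_{++}&B_{+-}\\B_{-+}&B_{--}\end{pmatrix}.
\ee
These maps are equivariant contractions, and $(B_{\mu\nu}x)^*=B_{\nu\mu}x^*$. On square matrices $U$ and $W$ are unital and positive. At $q=1$ they are the maps between levels used by Hawkins \cite{haw}. Multiplying block matrices gives
\be
U|x|^2=|Ux|^2+|Yx|^2,\qquad W|x^*|^2=|(Wx)^*|^2+|(Yx)^*|^2 .
\label{schwarz}
\ee

By Eqn.~(\ref{bend}), $1\otimes t=\sum_\nu\nu\sqrt{d_{n+\nu}/d_n}\,(T_\nu\otimes1)T_{-\nu}$ on $\cF_n$. Insert this on the left of the identity $(x\otimes1\otimes1)(1\otimes t)=(1\otimes t)x$, and multiply by $T_{\mu'}^*(T_\mu^*\otimes1)$. The four choices of $\mu,\mu'$ give, on $\cS_{mn}$,
\begin{align}
&\sqrt{d_{n+1}}\,XU=\sqrt{d_{n-1}}\,UX,\qquad\sqrt{d_{n+1}}\,WY=\sqrt{d_{n-1}}\,YW,\label{r1}\\
&\sqrt{d_{n+1}}\,WU-\sqrt{d_{n-1}}\,YX=\sqrt{d_nd_{m+1}/d_m},\label{r2}\\
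&\sqrt{d_{n-1}}\,UW-\sqrt{d_{n+1}}\,XY=\sqrt{d_nd_{m-1}/d_m}.\label{r3}
\end{align}
Applying these to $x^*$ gives the conjugate relations, in which $m\leftrightarrow n$ and $X\leftrightarrow Y$. Let $m,n$ always label the space on which $X$ or $Y$ acts. Then Eqn.~(\ref{r1}) and its conjugate say that
\be
\gamma_n^{-1/2}X,\ \gamma_m^{-1/2}Y\ \text{ commute with }U;\qquad
\gamma_{m+1}^{-1/2}X,\ \gamma_{n+1}^{-1/2}Y\ \text{ commute with }W .
\label{comm}
\ee
On $\cA_n$, Eqn.~(\ref{r2}) and the conjugate of Eqn.~(\ref{r3}) become
\be
WU-1=\sqrt{d_{n-1}/d_{n+1}}\;YX,\qquad UW-1=\sqrt{d_{n+1}/d_{n-1}}\;YX .
\label{step}
\ee

Now define, on $\cS_{mn}$,
\be
K_+=\sqrt{d_md_n}\,X,\qquad K_-=-\sqrt{d_md_n}\,Y .
\ee
Eliminating $WU$ between Eqn.~(\ref{r2}) and its conjugate gives $[K_+,K_-]=d_md_{n+1}-d_nd_{m+1}=[2\kappa]$, where $2\kappa=m-n$. The operators $K_\pm$ preserve $j$ and $m+n$ and shift $\kappa$ by $\pm1$, so $K_+$ vanishes at $\kappa=j$. By descending induction on $\kappa$, we get on spin $j$
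\be
K_-K_+=[j-\kappa][j+\kappa+1],\qquad K_+K_-=[j+\kappa][j-\kappa+1].
\label{ladder}
\ee
These are the values found in \cite{hqt}. The Dirac operator of that paper, for topological index $2k=N-M$, is therefore equivalent to
\be
D^0(x,y)=(K_+y,K_-x)\quad\text{on}\quad\cS_{N+1,M}\oplus\cS_{N,M+1}.
\ee

\subsection{Spinor module, Dirac operator and Chirality}

Following the Ginsparg--Wilson pattern of \cite{bi}, we put
\[
\cH_{NM}=\cF_N\otimes V\otimes\cF_M,\qquad P_L=p_{N+1}\otimes1,\qquad P_R=1\otimes p_{M+1},
\]
and, with $c=\sqrt{d_Nd_M}$,
\be
D=c\,(P_L+P_R-1),\qquad\Gamma=P_L-P_R .
\label{D}
\ee
Both operators are self-adjoint and commute with $\uq$. They satisfy $D\Gamma=-\Gamma D$ and $\Gamma^2+D^2/c^2=1$.

To compare $D$ with $D^0$, let $t_n^*:V^{\otimes n}\otimes V^{\otimes n}\to\mathbb C$ consist of $n$ nested copies of $t^*$. By Eqn.~(\ref{zig}), a copy of $t$ in one argument can be moved to the other as $t^*$. Hence $\cF_n$ pairs to zero with $\cF_n^\perp$ on either side. To $\Psi\in\cH_{NM}$ we associate
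\[
\psi=(1\otimes t_M^*)(\Psi\otimes\cdot):\cF_M\to\cF_N\otimes V,\qquad
\tilde\psi=(1\otimes t_{M+1}^*)(\Psi\otimes\cdot):\cF_M\otimes V\to\cF_N .
\]
Then $\tilde\psi=(1\otimes t^*)(\psi\otimes1)$ and $\psi=-(\tilde\psi\otimes1)(1\otimes t)$. We also have $\|\Psi\|=\|\psi\|_q=\|\tilde\psi\|_q$, as is seen from Eqn.~(\ref{zig}) one factor at a time. The projection $P_L$ acts as $\psi\mapsto p_{N+1}\psi$, and $P_R$ acts as $\tilde\psi\mapsto\tilde\psi p_{M+1}$. Thus the chiral components
\be
x(\Psi)=T_+^*\psi,\qquad y(\Psi)=-\tilde\psi\,T_+
\ee
depend only on $P_L\Psi$ and $P_R\Psi$ respectively. They identify the ranges of $P_L$ and $P_R$ isometrically with $\cS_{N+1,M}$ and $\cS_{N,M+1}$.

If $\Psi=P_L\Psi$, then $\psi=T_+x$, and Eqn.~(\ref{bend}) gives $y=-\sqrt{d_{N+1}/d_N}\,Yx=K_-x/c$. If $\Psi=P_R\Psi$, then $\tilde\psi=-yT_+^*$, and it gives $x=\sqrt{d_{M+1}/d_M}\,Xy=K_+y/c$. So $K_-$ and $K_+$ are the maps $cP_R$ and $cP_L$ between the two ranges. This holds for all $N,M\ge0$, and in particular $K_\pm$ are mutually adjoint for $\|\cdot\|_q$. Since $P_LD=cP_LP_R$ and $P_RD=cP_RP_L$, we obtain
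\be
x(D\Psi)=K_+y(\Psi),\qquad y(D\Psi)=K_-x(\Psi).
\label{inter}
\ee

\subsection{Spectrum and zero modes}

Let $\lambda_j=\sqrt{[j+\half+k][j+\half-k]}$. The spins in $\cH_{NM}$ are of three kinds.

Each spin $j=|k|+\half,\dots,\half(N+M-1)$ occurs twice. On its multiplicity space $P_L$ and $P_R$ have rank one, and $\Tr(P_LP_R)=\lambda_j^2/c^2$ by Eqn.~(\ref{ladder}). The eigenvalues of $D$ there are $\pm\lambda_j$.

The spin $j=\half(N+M+1)$ occurs once. There $P_L=P_R=1$ and $D=c=\lambda_j$.

For $k\ne0$ the spin $|k|-\half$ occurs once, and it lies in exactly one of the two ranges. It gives $|N-M|$ zero modes, with $\Gamma=-{\rm sign}(k)$.

Thus $D$ is equivalent to $D^0$ with the single multiplet of eigenvalue $-c$ removed. The $q$-index (cf.\ \cite{hqt2}) is $\Tr_q\Gamma=d_{N+1}d_M-d_Nd_{M+1}=[M-N]$.

\subsection{Action of the algebra and Real structure}

The algebra $\cA_N$ acts covariantly on the first factor of $\cH_{NM}$ and commutes with $P_R$. From now on we take $M=N\ge1$ in this construction and write $\cH_N$, $D_N$. The eigenvalues of $D_N$ are $\pm[n]$ for $1\le n\le N$ and $+[n]$ for $n=N+1$, each of multiplicity $2n$. The commutator $[D_N,a]=d_N[p_{N+1},a\otimes1]\otimes1$ is block off-diagonal, so
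\be
L_N(a):=\|[D_N,a]\|=d_N\max\{\|Xa\|,\|Xa^*\|\}=\max_\pm\|K_\pm a\| .
\label{LN}
\ee
By Eqn.~(\ref{ladder}) this vanishes only on scalars. It is therefore a Leibniz Lip-norm, and $S^2_{qF}(N)$ will mean $(\cA_N,L_N)$.

Let $\cJ$ be the antiunitary which reverses the order of the $2N+1$ factors $V$ and sends $e_0\mapsto e_1$, $e_1\mapsto-e_0$ in each. On two factors this operation sends $t$ to $-t$. So $\cJ$ preserves $\cH_N$ and exchanges $P_L$ with $P_R$. For $b\in\cA_N$, the operator $\cJ b\cJ^{-1}$ acts only on the last factor $\cF_N$. Hence
\be
\cJ^2=-1,\qquad\cJ D_N=D_N\cJ,\qquad[a,\cJ b\cJ^{-1}]=0=[[D_N,a],\cJ b\cJ^{-1}].
\ee
This proves (i). The triple is ungraded, as it is at $q=1$, where $D_N$ is the operator of \cite{gp}.

\section{Symbols and Quantisation}

Next we construct maps in both directions between $\cA_N$ and $C(S_q^2)$. We show that they do not increase the Lip-norms and that they are inverse to each other up to $O(\e_N)$.

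\subsection{The symbol map}

Let $u_{(i)}$ be $u$ acting on the $i$-th factor of $V^{\otimes n}$, and put $u_n=u_{(n)}\cdots u_{(1)}$. The relations (\ref{suq}) give $u_{(2)}u_{(1)}t=t$. So $u_n$ commutes with $p_n$, and $u_{n+1}T_-=T_-u_{n-1}$. We define the coherent state $v_n\in\cF_n\otimes\cO_{-n}$ and the Berezin symbol of $x\in\cS_{mn}$ by
\be
v_n=u_ne_0^{\otimes n}=\sum e_{i_1}\otimes\dots\otimes e_{i_n}\otimes z_{i_n}\cdots z_{i_1},\qquad
\sigma(x)=v_m^*\,x\,v_n\in\cO_{m-n}.
\ee
Since $\sum z_i^*z_i=1$, the map $\sigma$ is contractive, it is unital and positive on $\cA_n$, and $\sigma U=\sigma$. The polynomials are spanned by monomials in which every $z_i^*$ stands to the left of every $z_j$. Hence each $f\in\cO_0$ is the symbol of an element of some $\cA_n$. On $\cF_n$, $u_n$ is the irreducible unitary corepresentation of spin $n/2$. Its orthogonality relations \cite[Chapter 4]{ks} give
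\be
h(\sigma(a))=\Tr_q(a)/d_n,\qquad a\in\cA_n .
\label{haar}
\ee

The symbol turns $X$ into $\partial_+$. Eqn.~(\ref{leib}) gives $\partial_+v_m^*=0$ and $\partial_+v_n=u_n\zeta$, where
\[
\zeta=\sum_{r=1}^nq^{\frac{n+1}2-r}\,e_0^{\otimes(r-1)}\otimes e_1\otimes e_0^{\otimes(n-r)}=\sqrt{[n]}\,|n-1,1\rangle .
\]
Thus $\partial_+\sigma(x)=q^{-m/2}v_m^*xu_n\zeta$. On the other hand, in $\sigma(Xx)=v_{m+1}^*(x\otimes1)u_{n+1}T_-|n-1,0\rangle$ the two unitaries on the last factor cancel. By Eqn.~(\ref{osc}), $(1\otimes e_0^*)T_-|n-1,0\rangle=-q^{-n/2}\gamma_n^{1/2}\zeta$. Comparing the two expressions, we get
\be
\partial_+\sigma(x)=-q^{(n-m)/2}\gamma_n^{-1/2}\,\sigma(Xx).
\label{der}
\ee

The symbol also recovers norms. For this we use the realisation of $C(SU_q(2))$ by creation operators modulo compact operators \cite{hn}. By Eqn.~(\ref{osc}), $S_0$ and $S_1$ satisfy the relations (\ref{suq}) for $\alpha$ and $\beta$, up to errors of norm $O(q^{2n}/\qn n)=O(1/n)$ on $\cF_n$. So there is a $*$-homomorphism $\pi$ from $C(SU_q(2))$ to the Calkin algebra of $\bigoplus_n\cF_n$ with $\pi(z_i^*)=S_i$. It sends $\sigma(x)$ to the class of
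\[
\sum x_{i_1\dots i_m,\,j_1\dots j_n}S_{i_1}\cdots S_{i_m}S_{j_n}^*\cdots S_{j_1}^*=\bigoplus_{r\ge0}U^rx .
\]
Hence $\lim_r\|U^rx\|\le\|\sigma(x)\|$. The opposite inequality follows from $\sigma U=\sigma$, and so
\be
\|\sigma(x)\|=\lim_{r\to\infty}\|U^rx\| .
\label{norm}
\ee

For $a\in\cA_N$ write $a_n=U^{n-N}a$. By Eqns.~(\ref{comm}), (\ref{der}) and (\ref{norm}), $\gamma_n^{-1/2}\|Xa_n\|$ decreases to $\|\partial_+\sigma(a)\|$. Also $(q\gamma_n)^{-1/2}/d_n=\sqrt{\qn n/\qn{n+1}}$, which is at most $1$ and tends to $1$. Comparing Eqns.~(\ref{L}) and (\ref{LN}), we find
\be
L(\sigma(a))\le L_N(a),\qquad L(\sigma(a))=\lim_nL_n(a_n).
\label{lip}
\ee

\subsection{A variance inequality}

Let $x\in\cS_{mn}$ with $m\ge1$. Iterating Eqn.~(\ref{schwarz}) and applying $\sigma$ gives
\[
\sigma(|x|^2)=\sigma(|U^rx|^2)+\sum_{i<r}\sigma(|YU^ix|^2).
\]
Write $|\sigma(x)|^2=\sigma(b)$ with $b\in\cA_l$. Since $\pi$ is multiplicative, $\||U^rx|^2-U^{n+r-l}b\|\to0$. So the first term on the right tends to $|\sigma(x)|^2$. For the other terms, Eqns.~(\ref{comm}) and (\ref{schwarz}) give
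\[
|YU^ix|^2=\frac{\gamma_{m+i}}{\gamma_m}|U^iYx|^2\le\frac{\gamma_{m+i}}{\gamma_m}U^i|Yx|^2 .
\]
Summing with Eqn.~(\ref{sum}), we obtain the operator inequality
\be
0\le\sigma(|x|^2)-|\sigma(x)|^2\le\frac{q^m}{d_n}\,\sigma(|K_-x|^2).
\label{var}
\ee
The middle expression equals $|xv_n-v_m\sigma(x)|^2$. In particular,
\be
\|av_N-v_N\sigma(a)\|\le\e_NL_N(a),\qquad a\in\cA_N .
\label{bridge}
\ee

\subsection{The quantisation map}

We return from the continuum by repeated use of $W$. Each step has the error given in Eqn.~(\ref{step}), but the plain norm bounds on these errors are not summable at $q=1$. We therefore use the smoothing effect of $U^r$ and $W^r$. The argument is a discrete version of the reverse Poincar\'e inequality for heat semigroups \cite{bgl}.

For $x\in\cS_{mn}$, Eqns.~(\ref{schwarz}) and (\ref{comm}) give
\[
U^{r+1}|x|^2\ge\sum_{i=0}^rU^{r-i}|YU^ix|^2\ge\sum_{i=0}^r|U^{r-i}YU^ix|^2
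=\sum_{i=0}^r\frac{\gamma_{m+i}}{\gamma_m}\,|U^rYx|^2 .
\]
For $r\le n$ and $r<m$, the same steps give $W^{r+1}|x^*|^2\ge\sum_{i=0}^r(\gamma_{n+1-i}/\gamma_{n+1})|(W^rYx)^*|^2$. Taking norms,
\be
\|U^rYx\|^2\le\frac{\gamma_m\,\|x\|^2}{\gamma_m+\dots+\gamma_{m+r}},\qquad
\|W^rYx\|^2\le\frac{\gamma_{n+1}\,\|x\|^2}{\gamma_{n+1-r}+\dots+\gamma_{n+1}} .
\label{smooth}
\ee
We shall also use that positive numbers $g_i$ with partial sums $\tau_i$ obey
\be
\sum_ig_i/\sqrt{\tau_i}\le2\sum_i\big(\sqrt{\tau_i}-\sqrt{\tau_{i-1}}\big)=2\Big(\sum_ig_i\Big)^{1/2}.
\label{elem}
\ee

First we go up and then down. Let $a\in\cA_N$. By Eqn.~(\ref{comm}), $\|Xa_n\|\le(\gamma_n/\gamma_N)^{1/2}L_N(a)/d_N$. Use Eqn.~(\ref{step}), and then Eqn.~(\ref{smooth}) for $x=Xa_n\in\cS_{n+1,n-1}$ and $r=n-N$. This gives
\[
\|W^{n+1-N}a_{n+1}-W^{n-N}a_n\|\le\|W^{n-N}YXa_n\|
\le\frac{\gamma_n}{\sqrt{\gamma_N+\dots+\gamma_n}}\,\frac{L_N(a)}{d_N\sqrt{\gamma_N}} .
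\]
By Eqns.~(\ref{elem}) and (\ref{sum}), the sum over $n\ge N$ is at most $2\e_NL_N(a)$. In particular $W^{n-N}a_n$ converges.

Now let $f\in\cO_0$. Write $f=\sigma(a)$ with $a\in\cA_l$, $l\ge N$, put $a_n=U^{n-l}a$, and define
\be
\cQ(f)=\lim_nW^{n-N}a_n\in\cA_N .
\ee
The limit exists by the estimate just proved, applied at level $l$. By Eqn.~(\ref{norm}), $\cQ$ is well defined and contractive. It is unital, so it extends to a positive map on $C(S_q^2)$. We have shown that
\be
\|a-\cQ\sigma(a)\|\le2\e_NL_N(a),\qquad a\in\cA_N .
\label{ber1}
\ee
By Eqns.~(\ref{comm}) and (\ref{num}), $d_{n-1}\|XWb\|\le\sqrt{d_{n-1}d_{n+1}}\,\|Xb\|\le d_n\|Xb\|$ for $b\in\cA_n$. So $W$ does not increase the Lip-norm, and Eqn.~(\ref{lip}) gives
\be
L_N(\cQ f)\le L(f).
\label{lipQ}
\ee

Next we go down and then up. Let $b\in\cA_M$ with $M>N$, and put $b_n=W^{M-n}b$. Then
\[
b-U^{M-N}b_N=\sum_{n=N+1}^MU^{M-n}(1-UW)b_n .
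\]
By Eqn.~(\ref{comm}), $\|Xb_n\|\le(\gamma_{n+1}d_{M+1}/d_M)^{1/2}L_M(b)$. For $n\ge2$ we have $d_{n+1}/d_{n-1}=q^{-2}\qn{n+2}/\qn n\le2q^{-2}$. So by Eqns.~(\ref{step}) and (\ref{smooth}), the $n$-th term has norm at most
\[
\frac{\sqrt2}{q}\,\frac{\gamma_{n+1}}{\sqrt{\gamma_{n+1}+\dots+\gamma_{M+1}}}\sqrt{\frac{d_{M+1}}{d_M}}\;L_M(b).
\]
Apply Eqn.~(\ref{elem}), summing downwards from $n=M$, and note that $\sum_{l\ge N+2}\gamma_l\le q^3\e_N^2$. We find
\[
\|b-U^{M-N}W^{M-N}b\|\le2\sqrt2\,\sqrt{\qn{M+2}/\qn{M+1}}\;\e_NL_M(b).
\]
Take $b=a_M$ with $\sigma(a)=f$, apply $\sigma$, and let $M\to\infty$. By Eqn.~(\ref{lip}),
\be
\|f-\sigma\cQ(f)\|\le3\e_NL(f).
\label{ber2}
\ee
Eqns.~(\ref{lipQ}) and (\ref{ber2}) extend by continuity to all $f$ with $L(f)<\infty$.

\section{The geometry and its Limits}

\subsection{The limit $N\to\infty$}

On $\cA_N\oplus C(S_q^2)$ put
\be
n(a,f)=\frac{\|av_N-v_Nf\|}{4\e_N}.
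\ee
This seminorm is Leibniz, because $aa'v_N-v_Nff'=a(a'v_N-v_Nf')+(av_N-v_Nf)f'$. Given $a$, the choice $f=\sigma(a)$ has $\max\{L(f),n(a,f)\}\le L_N(a)$, by Eqns.~(\ref{lip}) and (\ref{bridge}). Given $f$, the choice $a=\cQ f$ has $\max\{L_N(a),n(a,f)\}\le L(f)$, by Eqns.~(\ref{lipQ}), (\ref{bridge}) and (\ref{ber2}). So $\max\{L_N,L,n\}$ defines a tunnel.

Let $(a,f)$ lie in its unit ball. Since $\sigma(a)-f=v_N^*(av_N-v_Nf)$, we have $\|\sigma(a)-f\|\le4\e_N$. Eqn.~(\ref{ber1}) then gives $\|a-\cQ f\|\le6\e_N$. Hence each state $\omega$ of $C(S_q^2)$ is within $4\e_N$ of $\omega\circ\sigma$, and each state $\varphi$ of $\cA_N$ is within $6\e_N$ of $\varphi\circ\cQ$. This proves the upper bound in Eqn.~(\ref{main}).

\subsection{Optimality of the rate}

Consider any tunnel $\cE$, of extent $\chi$. A self-adjoint $b\in\cE$ has norm at most $\chi L_\cE(b)$ plus the norm of its image in either algebra. Let $a\in\cA_N$ be self-adjoint, with $\|a\|=1$ and $L_N(a)<\ell$, and put $s=\chi\ell$. Then $a$ has a lift $b$ with $L_\cE(b)\le\ell$ and $\|b\|\le1+s$.

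First let $q<1$. The co-unit of $C(SU_q(2))$ gives a character $\omega$ of $\cE$. It is within $\chi$ of a state $\varphi$ of $\cA_N$. In the discrete Fourier transform of an eigenbasis, the density matrix of $\varphi$ has constant diagonal. So there is a matrix $a$, diagonal in this basis with entries $\pm1$, such that $|\varphi(a)|\le\frac13$. By Eqn.~(\ref{LN}) any $\ell>d_N$ is allowed. We have $|\omega(b)|\le\frac13+s$, and the Leibniz inequality gives
\[
1=\varphi(a^2)\le\omega(b)^2+\chi L_\cE(b^2)\le(\tfrac13+s)^2+2s(1+s).
\]
This forces $s>\frac14$. Thus $\chi\ge1/(4d_N)\ge\frac14\sqrt{1-q^2}\,\e_N$, by Eqn.~(\ref{num}).

Now let $q=1$. On $\cF_N\otimes V$ we have
\be
(N+1)p_{N+1}=\begin{pmatrix}n_0+1&J_-\\J_+&n_1+1\end{pmatrix}.
\label{class}
\ee
Let $a,a'$ be the first two Pauli matrices on the span of $|N,0\rangle$ and $|N-1,1\rangle$, extended by zero. Then
\[
L_N(a)\le\|[n_1,a]\|+\|J_+a\|+\|J_-a\|\le1+\sqrt N+\sqrt{2N}<3\sqrt{N+1}=:\ell,
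\]
and the same holds for $a'$. Let $b,b'$ be their lifts. The element $[b,b']/2i$ has an image of norm one in $\cA_N$ and vanishes in the commutative algebra $C(S^2)$. Hence $1\le2s(1+s)$, so that $s>\frac13$ and $\chi\ge\e_N/9$. This completes the proof of (ii).

\subsection{Limit of the spinors and of the Dirac operator}

Using the chiral components of $\Psi\in\cH_N$, we define $I:\cH_N\to\cH_\infty$ by
\be
I\Psi=\sqrt{d_N}\,\big(\sigma(x),\,-q^{-1/2}\sigma(y)\big).
\ee
Eqns.~(\ref{der}) and (\ref{leib}) give $\partial_+\sigma(y)=-q^{1/2}\sigma(K_+y)$ and $\partial_-\sigma(x)=-q^{-1/2}\sigma(K_-x)$. With Eqn.~(\ref{inter}) this shows that
\be
D_\infty I=ID_N .
\ee

Let $\Psi$ be a unit eigenvector with eigenvalue $\lambda=\pm[j+\half]$. Then
\[
\|x\|_q^2+\|y\|_q^2=\langle\Psi,(P_L+P_R)\Psi\rangle=1+\lambda/d_N .
\]
By Eqn.~(\ref{ladder}), $K_+K_-$ equals $\lambda^2$ on $x$ and $\lambda^2-1$ on $y$. Applying $h$ to Eqn.~(\ref{var}) and using Eqn.~(\ref{haar}), we get
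\[
(1-\e_N^2\lambda^2)\|x\|_q^2\le d_N\|\sigma(x)\|_2^2\le\|x\|_q^2,\qquad
(1-\e_N^2\lambda^2)\|y\|_q^2\le d_{N+1}\|\sigma(y)\|_2^2\le\|y\|_q^2 .
\]
By Eqn.~(\ref{num}), $1-\e_N^2\le d_N/(qd_{N+1})\le1$ and $1/d_N\le\e_N$. So $\|I\Psi\|^2\le1+\e_N|\lambda|$. If $\e_N|\lambda|\le1$ we also have $\|I\Psi\|^2\ge(1-\e_N|\lambda|)^3$, since $|\lambda|\ge1$. In all cases $|\,\|I\Psi\|^2-1|\le3\e_N|\lambda|$.

Corresponding eigenspaces of $D_N$ and $D_\infty$ have equal dimension, so $I^*I$ and $II^*$ have the same spectrum on them. The remaining eigenvalues of $D_\infty$ satisfy $|\lambda|\ge d_N\ge1/\e_N$. Therefore
\be
\|(1-I^*I)D_N^{-1}\|\le3\e_N,\qquad
\|(1-II^*)D_\infty^{-1}\|=\|D_\infty^{-1}-ID_N^{-1}I^*\|\le3\e_N .
\label{quasi}
\ee
This is norm resolvent convergence on varying Hilbert spaces, of the kind studied in \cite{post}.

For the action of $a\in\cA_N$, put $Z_l=v_l^*a-\sigma(a)v_l^*$ for $l=N,N+1$, where $a$ acts on the first $N$ factors. In both cases $Z_lZ_l^*=\sigma(aa^*)-\sigma(a)\sigma(a)^*$, so $\|Z_l\|\le\e_NL_N(a)$ by Eqn.~(\ref{var}). For any $\Psi\in\cH_N$,
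\[
Ia\Psi-\sigma(a)I\Psi=\sqrt{d_N}\,\big(Z_{N+1}\psi\,v_N,\,-q^{-1/2}Z_Ny\,v_{N+1}\big).
\]
By Eqn.~(\ref{haar}), each component has norm at most $\e_NL_N(a)\|\Psi\|$. Thus
\be
\|Ia-\sigma(a)I\|\le\sqrt2\,\e_NL_N(a),
\label{module}
\ee
which completes the proof of (iii).

\subsection{The limit $q\to1$ and the simultaneous limit}

Write $q=e^{-\theta}$ and fix $M\ge1$. We identify the spaces $\cF_M$ for different $q$ through the basis $|n_0,n_1\rangle$, and write $L^q$ for $L_M$. Below, $C$ denotes absolute constants. We have $L^q(a)=\|[G^q,a\otimes1]\|$, where $G^q=d_Mp_{M+1}$ has entries $G^q_{ij}=d_MR_i^*R_j$. By Eqn.~(\ref{osc}),
\begin{gather*}
G^q_{00}=q^{2n_1-M}\qn{n_0+1},\qquad G^q_{11}=q^{-M}\qn{n_1+1},\\
G^q_{10}|n_0,n_1\rangle=q^{n_1-M}\sqrt{\qn{n_0+1}\qn{n_1}}\;|n_0+1,n_1-1\rangle,
\end{gather*}
and $G^q_{01}$ is the adjoint of $G^q_{10}$.

Now $\qn l=l\,g(\theta l)/g(\theta)$, where $g(s)=(1-e^{-2s})/2s$ is entire and $g(0)=1$. Hence each of the three displayed entries has the form $G^q_{ij}=G^1_{ij}\Phi_{ij}(\theta n_1,\theta M,\theta)$. Here $\Phi_{ij}$ is a fixed function, holomorphic near the origin of $\mathbb C^3$ and equal to $1$ there. Expand it in a power series and use $\|[n_1^l,a]\|\le lM^{l-1}\|[n_1,a]\|$. When $\theta M$ is below an absolute constant, we get
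\[
\|\Phi_{ij}-1\|\le C\theta M,\qquad\|[\Phi_{ij},a]\|\le C\theta\|[n_1,a]\| .
\]
By Eqn.~(\ref{class}), $\|G^1_{ij}\|\le M+1$, and both $\|[G^1_{ij},a]\|$ and $\|[n_1,a]\|$ are at most $L^1(a)$. The Leibniz rule applied to $G^1_{ij}(\Phi_{ij}-1)$ gives
\be
|L^q(a)-L^1(a)|\le\eta\,L^1(a),\qquad\eta=C\theta M .
\label{bilip}
\ee

Taking partial traces against the Pauli matrices in Eqn.~(\ref{class}) shows that $\|[J_i,a]\|\le L^1(a)$ for $i=1,2,3$. Every rotation is a product of three rotations about coordinate axes, through angles at most $\pi$. Averaging over $SU(2)$ therefore gives $\|a-\bar a\|\le3\pi L^1(a)$, where $\bar a$ is the normalised trace of $a$.

Suppose that $\eta\le\half$, and take $n(a,a')=\|a-a'\|/6\pi\eta$. By Eqn.~(\ref{bilip}), the map $a\mapsto\bar a+(1-\eta)(a-\bar a)$ supplies the partners required in section 3, in both directions. In the resulting tunnel the two copies of any state are at distance at most $6\pi\eta$. Thus, for small $\theta M$,
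\be
\Lambda\big(S^2_{qF}(M),S_F^2(M)\big)\le C\theta M .
\ee
We combine this with Eqn.~(\ref{main}), used at $q$ and at $1$. The triangle inequality gives
\[
\Lambda(S_q^2,S^2)\le\frac{12}{\sqrt{M+1}}+C\theta M .
\]
For small $\theta$ the choice $M=\lceil\theta^{-2/3}\rceil$ is allowed, and it gives the first bound in Eqn.~(\ref{joint}). The second follows from one more use of Eqn.~(\ref{main}). This proves (iv). No relation between $N$ and $q$ is needed in the simultaneous limit.

\section{Conclusions}

We have shown that removing one multiplet turns the Dirac operator of \cite{hqt} into that of a real spectral triple on the full matrix algebra. The limits checked there for eigenvalues then hold for the algebra and its metric. For $N\to\infty$ they hold also for the spinors and the Dirac operator. The distance to the Podle\'s sphere is of exact order $q^N$ for $q<1$ and $N^{-1/2}$ for $q=1$, so a real deformation makes the fuzzy regularisation converge exponentially.

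Several questions remain. Our estimates rest on positivity, and we make no claim for $q$ a root of unity. The spectrum was obtained in all monopole sectors, but the limits were proved only in the neutral one. We do not know whether the lower bound in Eqn.~(\ref{main}) holds with a constant independent of $q$, or whether the exponent $\frac13$ in Eqn.~(\ref{joint}) is optimal.

\begin{thebibliography}{99}
\bibitem{gp} H. Grosse and P. Pre\v snajder, \emph{The Dirac operator on the fuzzy sphere}, Lett. Math. Phys. 33 (1995) 171.
\bibitem{gkp} H. Grosse, C. Klim\v c\'\i k and P. Pre\v snajder, \emph{Topologically nontrivial field configurations in noncommutative geometry}, Commun. Math. Phys. 178 (1996) 507.
\bibitem{bi} A. P. Balachandran, T. R. Govindarajan and B. Ydri, Mod. Phys. Lett. A15 (2000) 1279; A. P. Balachandran and G. Immirzi, Phys. Rev. D68 (2003) 065023.
\bibitem{dlv} F. D'Andrea, F. Lizzi and J. C. V\'arilly, \emph{Metric properties of the fuzzy sphere}, arXiv:1209.0108.
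\bibitem{r1} M. A. Rieffel, \emph{Gromov--Hausdorff distance for quantum metric spaces}, Mem. Amer. Math. Soc. 168 (2004), no. 796, 1.
\bibitem{r2} M. A. Rieffel, \emph{Matrix algebras converge to the sphere for quantum Gromov--Hausdorff distance}, Mem. Amer. Math. Soc. 168 (2004), no. 796, 67.
\bibitem{r3} M. A. Rieffel, \emph{Dirac operators for matrix algebras converging to coadjoint orbits}, Commun. Math. Phys. 401 (2023).
\bibitem{lat} F. Latr\'emoli\`ere, \emph{The triangle inequality and the dual Gromov--Hausdorff propinquity}, arXiv:1404.6330.
\bibitem{gms} H. Grosse, J. Madore and H. Steinacker, \emph{Field theory on the $q$-deformed fuzzy sphere I}, J. Geom. Phys. 38 (2001) 308.
\bibitem{hqt} E. Harikumar, A. R. Queiroz and P. Teotonio-Sobrinho, \emph{Dirac operator on the $q$-deformed fuzzy sphere and its spectrum}, hep-th/0603193.
\bibitem{hqt2} E. Harikumar, A. R. Queiroz and P. Teotonio-Sobrinho, \emph{Index theorem for the $q$-deformed fuzzy sphere}, hep-th/0609016.
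\bibitem{lot} M. Lotfizadeh, \emph{Dirac operator on the quantum fuzzy four-sphere $S^4_{qF}$}, arXiv:2006.07465; see also arXiv:2003.05737.
\bibitem{ds} L. D\c{a}browski and A. Sitarz, \emph{Dirac operator on the standard Podle\'s quantum sphere}, Banach Center Publ. 61 (2003) 49.
\bibitem{ak} K. Aguilar and J. Kaad, \emph{The Podle\'s sphere as a spectral metric space}, J. Geom. Phys. 133 (2018) 260.
\bibitem{akk} K. Aguilar, J. Kaad and D. Kyed, \emph{The Podle\'s spheres converge to the sphere}, Commun. Math. Phys. 392 (2022) 1029.
\bibitem{kk} J. Kaad and D. Kyed, \emph{Gromov--Hausdorff continuity of quantum projective spaces}, arXiv:2612.18417.
\bibitem{vv} S. Vaes and R. Vergnioux, \emph{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. 140 (2007) 35.
\bibitem{hn} E. Habbestad and S. Neshveyev, \emph{Subproduct systems with quantum group symmetry}, arXiv:2111.10911.
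\bibitem{bgn} S. Bhattacharjee, O. Giselsson and S. Neshveyev, \emph{Cartan subproduct systems}, arXiv:2512.17690.
\bibitem{ks} A. Klimyk and K. Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.
\bibitem{kl} L. H. Kauffman and S. Lins, \emph{Temperley--Lieb Recoupling Theory and Invariants of 3-Manifolds}, Princeton University Press, 1994.
\bibitem{haw} E. Hawkins, \emph{Quantization of equivariant vector bundles}, Commun. Math. Phys. 202 (1999) 517.
\bibitem{bgl} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{post} O. Post, \emph{Spectral Analysis on Graph-like Spaces}, Lecture Notes in Math. 2039, Springer, 2012.
\end{thebibliography}
\end{document}
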